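\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Hp}{H_{K_0,\partial\Om}}
\newcommand{\Hm}{H_{-K_0,\partial\Om}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intt}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

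\begin{document}

\title[Lipschitz CMC $t$-graphs: a short proof]{A short existence proof for Lipschitz $t$-graphs of constant mean curvature in the sub-Finsler Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giovannardi, Pinamonti, Pozuelo and Verzellesi on Lipschitz solutions to the Dirichlet problem for $t$-graphs of constant sub-Finsler mean curvature in $\hh^n$. One comparison with the Euclidean distance from the boundary controls both the height and the boundary gradient, and makes their integral hypothesis unnecessary. For non-symmetric norms the original statement lacks one curvature inequality. We add it and prove that it is necessary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem for $t$-graphs of constant mean curvature in the sub-Finsler Heisenberg group $\hh^n$. Let $K_0\subseteq\rr^{2n}$ be a convex body with $0\in\intt K_0$, and let $\|\cdot\|_{K_0,*}$ be its support function. Given a bounded domain $\Om\subseteq\rr^{2n}$, a vector field $F$, a constant $H$ and a boundary datum $\varphi$, one looks for a minimizer in $\varphi+W^{1,1}_0(\Om)$ of
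\begin{equation}\label{eq:I}
\mathcal I(u)=\int_\Om\|\nabla u+F\|_{K_0,*}\,dz+\int_\Om Hu\,dz.
\end{equation}
For $F(x,y)=(-y,x)$ the first integral is the sub-Finsler area of the graph $t=u(x,y)$, see \cite{PR,GPPV}.

The main theorem of Giovannardi, Pinamonti, Pozuelo and Verzellesi \cite[Theorem 5.1]{GPPV} asserts that a two-parameter family of elliptic regularizations of this problem has classical solutions, that these are uniformly bounded in $C^1(\overline\Om)$, and that $\mathcal I$ has a Lipschitz minimizer. It assumes that $K_0\in C^\infty_+$, $\partial\Om\in C^{2,1}$, $\varphi\in C^{2,\alpha}$, that $F\in C^{1,\alpha}$ satisfies \eqref{eq:F} below, that
\begin{equation}\label{eq:old}
|H|<\Hp\quad\text{on }\partial\Om,
\end{equation}
where $\Hp$ is the Finsler mean curvature for the inner normal, and that for some $\delta\in(0,1]$
\begin{equation}\label{eq:integral}
\Big|\int_\Om Hv\,dz\Big|\leq(1-\delta)\int_\Om\|\nabla v\|_{K_0,*}\,dz\quad\text{for all }0\leq v\in C^\infty_c(\Om).
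\end{equation}
In Theorem \ref{th:main} we prove all three conclusions with \eqref{eq:old} and \eqref{eq:integral} replaced by
\begin{equation}\label{eq:curv}
-\Hp<H<\Hm\quad\text{on }\partial\Om.
\end{equation}
Thus \eqref{eq:integral} is dropped in every dimension, which \cite{GPPV} does only for $n=1$ and for ellipsoids. Moreover $C^{2,\alpha}$ regularity of $\partial\Om$ and $\partial K_0$ suffices; for $\partial K_0$ this was expected in \cite[Remark 5.3]{GPPV}.

If $K_0$ is centrally symmetric, \eqref{eq:curv} is exactly \eqref{eq:old}. For general $K_0$ we assume one inequality, $H<\Hm$, which is absent from \cite{GPPV}. This cannot be avoided, because \emph{without it the statement is false}, already in $\hh^1$ with $F(x,y)=(-y,x)$ (Example \ref{ex}). The inequality is needed for the lower barrier in \cite[Proposition 4.8]{GPPV}, where only the upper one is written out. In fact, if $K_0$, $\Om$ and $H$ satisfy the hypotheses of \cite[Theorem 5.1]{GPPV}, then its conclusion holds for all $F$ and $\varphi$ if and only if $H<\Hm$ (Corollary \ref{cor}). So Theorem \ref{th:main} covers every $K_0$, $\Om$ and $H$ for which the original statement is true.

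Curvature conditions of this kind go back to Serrin \cite{Serrin}. For $H=0$ and the Euclidean norm, minimizers of \eqref{eq:I} were obtained through elliptic regularization by Pauls \cite{Pauls} and by Cheng, Hwang and Yang \cite{CHY}. Pozuelo and Verzellesi \cite{PV} treat the Euclidean norm with non-constant $H$ under an integral condition. For elliptic anisotropic equations with $F=0$, the two curvatures in \eqref{eq:curv} appear in the work of Bergner and Dittrich \cite{BD}; see also \cite{CLL} for even integrands and $H=0$. We know of no proof of the sub-Finsler theorem other than the one in \cite{GPPV}.

That proof first bounds the height, by an $L^1$ estimate based on \eqref{eq:integral} and an $L^1$--$L^\infty$ estimate. It then builds barriers near $\partial\Om$ from the Finsler distance, using the regularity of this distance and the curvature of its level sets. To remove \eqref{eq:integral} in the two special cases it analyzes the ridge of the distance, relying on \cite{LN}. We replace all of this by Proposition \ref{prop:barrier}, which says that
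\[
|u-\varphi|\leq kd\quad\text{in the whole of }\Om,
\]
where $d$ is the Euclidean signed distance from $\partial\Om$. The singularities of $d$ do no harm. If $y_0\in\partial\Om$ is a point nearest to $z_0\in\Om$, then $d(z_0+h)\leq d(z_0)+d(y_0+h)$, so the maximum principle at $z_0$ needs the derivatives of $d$ only at $y_0$. There the required inequality is the hypothesis \eqref{eq:curv}. Parallel hypersurfaces never enter, and so the obstruction described in \cite[Remark 4.11]{GPPV} does not arise.

The ingredients have precedents. Serrin \cite{Serrin} used the distance function for height estimates. The barriers $\varphi\pm kd$ and their limit as $k\to\infty$ are used in \cite{BD} near the boundary, after a separate height estimate. Replacing a distance by a smooth upper support is Calabi's device \cite{Calabi}, and translating test functions is common in the theory of viscosity solutions \cite{CIL}. The regularization is the one of \cite{GPPV}, since it is part of the statement. The maximum principle for the gradient and the passage to the limit follow \cite{CHY,GPPV}, and we include their proofs. Modifying an integrand for large gradients is classical, cf.\ \cite{KS}. The one substantial result that we quote is the textbook solvability of uniformly elliptic problems, Theorem \ref{th:classical}.

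Section \ref{sec:prel} fixes the notation and Section \ref{sec:approx} describes the regularized problem. The estimates are proved in Section \ref{sec:est} and the main theorem in Section \ref{sec:main}. Section \ref{sec:sharp}, which plays no part in that proof, shows that the added inequality is necessary.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and standing assumptions}\label{sub:data}
Throughout, $m=2n$, $\alpha\in(0,1)$ and $H\in\rr$. The set $\Om\subseteq\rr^m$ is a bounded domain with $C^{2,\alpha}$ boundary, and $\varphi\in C^{2,\alpha}(\overline\Om)$. The convex body $K_0$ has $0$ in its interior and is in $C^{2,\alpha}_+$, that is, its boundary is $C^{2,\alpha}$ with positive principal curvatures. Finally $F\in C^{1,\alpha}(\overline\Om,\rr^m)$, and there is $f\in C^1(\overline\Om,\rr^m)$ with
\begin{equation}\label{eq:F}
D_jF_i=D_if_j\qquad\text{for }i,j=1,\dots,m.
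\end{equation}
For $F(x,y)=(-y,x)$ one can take $f=-F$. We write $\|\cdot\|_\infty$ for the supremum of the Euclidean norm over $\Om$, and $t_+=\max\{t,0\}$.

\subsection{Minkowski norms}
Put $\Phi(p)=\|p\|_{K_0,*}=\max_{\xi\in K_0}\escpr{p,\xi}$ and $\pi=\nabla\Phi$. The function $\Phi$ is convex and positively $1$-homogeneous. Away from the origin it is positive and locally $C^{2,\alpha}$, and on the unit sphere $\pi$ is the inverse of the Gauss map of $\partial K_0$, see \cite[Section 2.5]{Schneider}. The matrix $D^2\Phi(p)$ is positive semidefinite, has kernel $\rr p$, and is $(-1)$-homogeneous in $p$. The support function of $-K_0$ is $p\mapsto\Phi(-p)$.

\subsection{Finsler mean curvature of the boundary}
Let $N$ be the inner unit normal to $\partial\Om$, and let $d$ be the Euclidean signed distance from $\partial\Om$, positive in $\Om$. It is $1$-Lipschitz on $\rr^m$ and $C^2$ near $\partial\Om$, with $\nabla d=N$ and $(D^2d)N=0$ on $\partial\Om$, see \cite[Section 14.6]{GT}. As in \cite{GPPV}, we set $\Hp=-\divv_{\partial\Om}(\pi\circ N)$, and we define $\Hm$ in the same way from $-K_0$. By the chain rule,
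\begin{equation}\label{eq:HK}
H_{\pm K_0,\partial\Om}=-\tr\big[D^2\Phi(\pm N)\,D^2d\big]\quad\text{on }\partial\Om.
\end{equation}

\subsection{Uniformly convex integrands}
The following is \cite[Theorem 15.11]{GT}, on uniformly elliptic equations $\divv A(z,\nabla u)+B=0$, in the special case $A(z,p)=\nabla L(p+F(z))$ and $B=-H$; see also \cite[Chapter 4]{LU}.

\begin{theorem}\label{th:classical}
Let $L\in C^{2,\alpha}_{\rm loc}(\rr^m)$ satisfy $cI\leq D^2L\leq CI$ on $\rr^m$ for some $0<c\leq C$. Then the problem
\begin{equation}\label{eq:dir}
\divv\big(\nabla L(\nabla u+F)\big)=H\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\partial\Om
\end{equation}
has a solution $u\in C^{2,\alpha}(\overline\Om)$.
\end{theorem}

This holds for every $H$, with no condition on the curvature of $\partial\Om$. We take no estimate from it.

\section{The approximating problem}\label{sec:approx}

For $\eps,\eta\in(0,1)$ let
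\[
L_{\eps,\eta}(p)=\big(\eps^3+\Phi(p)^3\big)^{1/3}+\eta\sqrt{1+|p|^2}.
\]
With $L=L_{\eps,\eta}$, problem \eqref{eq:dir} is the regularized problem of \cite{GPPV}:
\begin{equation}\label{eq:reg}
\begin{cases}
\divv\Big(\dfrac{\Phi(\nabla u+F)^2\,\pi(\nabla u+F)}{(\eps^3+\Phi(\nabla u+F)^3)^{2/3}}+\eta\,\dfrac{\nabla u+F}{\sqrt{1+|\nabla u+F|^2}}\Big)=H&\text{in }\Om,\\[2mm]
u=\varphi&\text{on }\partial\Om.
\end{cases}
\end{equation}
We use only three properties of the integrand.

\begin{lemma}\label{lem:L}
The following hold.
\begin{enumerate}
\item[(i)] $0\leq L_{\eps,\eta}(p)-\Phi(p)\leq\eps+\eta(1+|p|)$.
\item[(ii)] $L_{\eps,\eta}\in C^{2,\alpha}_{\rm loc}(\rr^m)$, and its Hessian is bounded and everywhere positive definite.
\item[(iii)] $kD^2L_{\eps,\eta}(kq)\to D^2\Phi(q)$ as $(k,\eta)\to(+\infty,0)$, uniformly for $\eps\in(0,1)$ and $\frac12\leq|q|\leq2$.
\end{enumerate}
\end{lemma}

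\begin{proof}
Part (i) is clear. By $3$-homogeneity $\Phi^3$ is $C^{2,\alpha}$ near the origin too, so $L_{\eps,\eta}\in C^{2,\alpha}_{\rm loc}(\rr^m)$. The first summand of $L_{\eps,\eta}$ is convex, being an increasing convex function of $\Phi$, and the second has positive definite Hessian. Next, $kD^2L_{\eps,\eta}(kq)$ is the Hessian in $q$ of
\[
\big(a^3+\Phi(q)^3\big)^{1/3}+\eta\sqrt{b^2+|q|^2}
\]
for $a=\eps/k$ and $b=1/k$. This Hessian is continuous in $(q,a,b,\eta)$ on the compact set $\{\frac12\leq|q|\leq2\}\times[0,1]^3$, and it equals $D^2\Phi(q)$ when $a=\eta=0$. This gives (iii) and the boundedness in (ii).
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section we assume \eqref{eq:curv}. We first choose the constants. Put $G=\nabla\varphi+F$ and, for $z\in\overline\Om$, $y\in\partial\Om$ and $k>0$,
\[
Q^\pm(z,y)=\tr\Big[D^2L_{\eps,\eta}\big(G(z)\pm kN(y)\big)\,\big(DG(z)\pm kD^2d(y)\big)\Big].
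\]
Apply Lemma \ref{lem:L}(iii) with $q=\pm N(y)+G(z)/k$, and recall \eqref{eq:HK}. As $(k,\eta)\to(+\infty,0)$ we get
\[
Q^+(z,y)\to-\Hp(y),\qquad Q^-(z,y)\to\Hm(y),
\]
uniformly in $z$, $y$ and $\eps$. By \eqref{eq:curv} and the compactness of $\partial\Om$ we can therefore fix $k>0$ and $\eta_0\in(0,1)$ such that
\begin{equation}\label{eq:Q}
Q^+<H<Q^-\quad\text{on }\overline\Om\times\partial\Om,\quad\text{for all }\eps\in(0,1),\ \eta\in(0,\eta_0).
\end{equation}
Set
\[
M_1=\sqrt m\,\big(k+\|\nabla\varphi\|_\infty+2\|f\|_\infty\big),\qquad R=M_1+\|F\|_\infty+1.
\]

In the next two propositions $\eps\in(0,1)$, $\eta\in(0,\eta_0)$, and $u\in C^2(\overline\Om)$ solves \eqref{eq:dir} for an integrand $L\in C^2(\rr^m)$ such that
\begin{equation}\label{eq:adm}
D^2L>0\ \text{ on }\rr^m,\qquad L=L_{\eps,\eta}\ \text{ on }\{|p|<R\}.
\end{equation}

\begin{proposition}\label{prop:barrier}
We have $|u-\varphi|\leq kd$ in $\overline\Om$.
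\end{proposition}

\begin{proof}
The function $v=u-\varphi$ vanishes on $\partial\Om$ and satisfies
\begin{equation}\label{eq:nondiv}
\tr\big[D^2L(G+\nabla v)\,(DG+D^2v)\big]=H.
\end{equation}
Suppose that $v-kd$ has a positive maximum. It is attained at some $z_0\in\Om$. Choose $y_0\in\partial\Om$ with $|z_0-y_0|=d(z_0)$. By maximality, and because $d$ is $1$-Lipschitz, for small $h\in\rr^m$ we have
\[
v(z_0+h)-v(z_0)\leq k\big(d(z_0+h)-d(z_0)\big)\leq k\,d(y_0+h).
\]
The first and last terms are $C^2$ in $h$ and vanish at $h=0$. Hence
\[
\nabla v(z_0)=kN(y_0),\qquad D^2v(z_0)\leq kD^2d(y_0).
\]
Since $|G(z_0)+kN(y_0)|<R$, it follows from \eqref{eq:adm} and \eqref{eq:nondiv} that $H\leq Q^+(z_0,y_0)$. This contradicts \eqref{eq:Q}.

If $-v-kd$ has a positive maximum, the same argument applied to $-v$ gives $\nabla v(z_0)=-kN(y_0)$ and $D^2v(z_0)\geq-kD^2d(y_0)$. Then $H\geq Q^-(z_0,y_0)$, which again contradicts \eqref{eq:Q}.
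\end{proof}

The interior gradient is handled as in \cite[Proposition 4.3]{CHY}.

\begin{proposition}\label{prop:grad}
We have $|\nabla u|\leq M_1$ in $\overline\Om$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:barrier}, $|\nabla u|\leq k+\|\nabla\varphi\|_\infty$ on $\partial\Om$. Fix $j$ and let $w=D_ju+f_j\in C^1(\overline\Om)$. By \eqref{eq:F}, $\nabla w=D_j(\nabla u+F)$. Since $H$ is constant, differentiating \eqref{eq:dir} in the sense of distributions gives
\[
\divv\big(D^2L(\nabla u+F)\,\nabla w\big)=0.
\]
The coefficient matrix is continuous and positive definite on $\overline\Om$. Testing with $(\pm w-\max_{\partial\Om}|w|)_+$ shows that $|w|\leq\max_{\partial\Om}|w|$ in $\Om$. Therefore $|D_ju|\leq k+\|\nabla\varphi\|_\infty+2\|f\|_\infty$.
\end{proof}

\section{Existence of Lipschitz minimizers}\label{sec:main}

\begin{theorem}\label{th:main}
Let $0<\alpha<1$, let $K_0\in C^{2,\alpha}_+$ be a convex body with $0\in\intt K_0$, and let $\Om\subseteq\rr^{2n}$ be a bounded domain with $C^{2,\alpha}$ boundary. Suppose that $\varphi\in C^{2,\alpha}(\overline\Om)$, that $F\in C^{1,\alpha}(\overline\Om,\rr^{2n})$ satisfies \eqref{eq:F}, and that the constant $H$ satisfies \eqref{eq:curv}. Then there are $\eta_0\in(0,1)$ and $M>0$ such that, for all $\eps\in(0,1)$ and $\eta\in(0,\eta_0)$:
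\begin{enumerate}
\item[(i)] every solution $u\in C^2(\overline\Om)$ of \eqref{eq:reg} satisfies $\|u\|_\infty+\|\nabla u\|_\infty\leq M$;
\item[(ii)] problem \eqref{eq:reg} has a unique solution $u_{\eps,\eta}\in C^{2,\alpha}(\overline\Om)$.
\end{enumerate}
Moreover, $\mathcal I$ has a minimizer $u_0$ in $\varphi+W^{1,1}_0(\Om)$ which is Lipschitz on $\overline\Om$ and equals $\varphi$ on $\partial\Om$.
\end{theorem}

\begin{proof}
Take $k$, $\eta_0$, $M_1$ and $R$ from Section \ref{sec:est}. Propositions \ref{prop:barrier} and \ref{prop:grad} with $L=L_{\eps,\eta}$ give (i), with $M=\|\varphi\|_\infty+k\|d\|_\infty+M_1$.

To prove (ii), let $\chi$ be a mollification of $p\mapsto(|p|-R-1)_+^2$ at scale $\frac12$. It is smooth and convex, it vanishes for $|p|<R$, and its Hessian is bounded and is at least $I$ outside a compact set. By Lemma \ref{lem:L}(ii), $L=L_{\eps,\eta}+\chi$ satisfies both \eqref{eq:adm} and the hypotheses of Theorem \ref{th:classical}. Let $u_{\eps,\eta}$ be the resulting solution of \eqref{eq:dir}. Proposition \ref{prop:grad} gives $|\nabla u_{\eps,\eta}+F|<R$, so $u_{\eps,\eta}$ solves \eqref{eq:reg}.

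Let $\mathcal I_{\eps,\eta}(v)=\int_\Om\big(L_{\eps,\eta}(\nabla v+F)+Hv\big)\,dz$. If $u$ solves \eqref{eq:reg} and $v\in\varphi+W^{1,1}_0(\Om)$, then by convexity
\[
\mathcal I_{\eps,\eta}(v)-\mathcal I_{\eps,\eta}(u)\geq\int_\Om\Big(\escpr{\nabla L_{\eps,\eta}(\nabla u+F),\nabla(v-u)}+H(v-u)\Big)\,dz=0.
\]
So $u$ minimizes $\mathcal I_{\eps,\eta}$, and it is unique by strict convexity.

Finally, let $\eps_j,\eta_j\to0$ and $u_j=u_{\eps_j,\eta_j}$. By (i) and the regularity of $\partial\Om$, the $u_j$ are bounded and equi-Lipschitz. A subsequence converges uniformly, and weakly in $W^{1,1}(\Om)$, to a Lipschitz function $u_0$ equal to $\varphi$ on $\partial\Om$. The functional $\mathcal I$ is convex and continuous on $W^{1,1}(\Om)$, hence weakly lower semicontinuous. By Lemma \ref{lem:L}(i), for every $v\in\varphi+W^{1,1}_0(\Om)$,
\[
\mathcal I(u_0)\leq\liminf_{j\to\infty}\mathcal I(u_j)\leq\liminf_{j\to\infty}\mathcal I_{\eps_j,\eta_j}(u_j)\leq\lim_{j\to\infty}\mathcal I_{\eps_j,\eta_j}(v)=\mathcal I(v).\qedhere
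\]
\end{proof}

\begin{remark}
If $K_0$ is an ellipsoid centered at $0$, the integrand $(\eps^2+\Phi^2)^{1/2}$ also has the three properties in Lemma \ref{lem:L}. The same proof then gives the sub-Riemannian result \cite[Theorem 6.2]{GPPV}.
\end{remark}

\begin{remark}
Suppose that $\Hp$ and $\Hm$ are positive, as \eqref{eq:curv} implies when $K_0$ is symmetric. Then $k$ and $\eta_0$ can be chosen uniformly for the data $(\sigma F,\sigma\varphi,\sigma H)$, $\sigma\in[0,1]$. In this case one may replace Theorem \ref{th:classical} by the Leray--Schauder theorem used in \cite{CHY,GPPV}, with no further estimate.
\end{remark}

\section{Sharpness of the curvature condition}\label{sec:sharp}

We now justify the inequality added to the hypotheses of \cite{GPPV}, by a non-existence result in the spirit of \cite{Serrin} and \cite[Section 14.4]{GT}. We call $w$ a \emph{strict supersolution} in an open set if there $w$ is $C^2$, $\nabla w+F\neq0$ and $\divv\pi(\nabla w+F)<H$.

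\begin{lemma}\label{lem:comp}
Let $u$ be a Lipschitz minimizer of $\mathcal I$ for its own boundary values. Let $V\subseteq\Om$ be open, and let $w\in C(\overline V)$ satisfy $w\geq u$ on $\partial V$. If $w$ is a strict supersolution in $U=\{z\in V:u(z)>w(z)\}$, then $U$ is empty.
\end{lemma}

\begin{proof}
For $t>0$ let $\zeta=(u-w-t)_+$ in $V$ and $\zeta=0$ elsewhere. It is Lipschitz with compact support in $U$. By the convexity of $\Phi$ and an integration by parts,
\[
0\leq\mathcal I(u-\zeta)-\mathcal I(u)\leq\int_U\big(\divv\pi(\nabla w+F)-H\big)\zeta\,dz.
\]
Hence $\zeta=0$ for every $t>0$.
\end{proof}

\begin{proposition}\label{prop:non}
Suppose that $H>-\Hp$ on $\partial\Om$ and that $H\geq\Hm(y_0)$ for some $y_0\in\partial\Om$. Suppose also that $H\geq0$ or $F=0$. Then there is a quadratic polynomial $\varphi$ for which $\mathcal I$ has no Lipschitz minimizer in $\varphi+W^{1,1}_0(\Om)$.
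\end{proposition}

\begin{proof}
We may take $y_0=0$. Let $\psi(z)=-\escpr{F(0),z}-\lambda|z|^2$ and $P=\nabla\psi+F$. For $\lambda>0$ large and some $C>0$ we have, on $\overline\Om$ and for all $\xi\in\rr^m$,
\begin{equation}\label{eq:P}
|P(z)|\leq C|z|,\qquad\escpr{P(z),z}\leq-|z|^2,\qquad\escpr{DP(z)\xi,\xi}\leq-2|\xi|^2.
\end{equation}
Put $\varphi=\psi-|z|^2$, and suppose that $u$ is a Lipschitz minimizer with this datum. Note that $u(0)=0$.

\smallskip
\emph{Step 1: we may assume that $u\leq\varphi$ in $\Om$.}
By \eqref{eq:P}, the field $\nabla\varphi+F=P-2z$ does not vanish in $\Om$, and $\divv\pi(P-2z)\leq-\tr D^2\Phi(P-2z)$. The right-hand side is negative and tends to $-\infty$ as $z\to0$. So $\varphi$ is always a strict supersolution near $0$. If $H\geq0$ it is one in all of $\Om$, and Lemma \ref{lem:comp} gives $u\leq\varphi$.

Now let $F=0$, and let $E\subseteq\Om\cup\{0\}$ be the compact set of maximum points of $u$. We claim that if $E+y\subseteq\overline\Om$, then $e+y\in\Om$ for every $e\in E\setminus\{0\}$. Suppose instead that $e+y\in\partial\Om$. Since $H>-\Hp(e+y)$, the function $g(z)=d(z+y)+|z-e|^4$ is a strict supersolution in a small ball $V\Subset\Om$ with center $e$ and radius $\varrho$. Moreover $g(e)=0$, and $g\geq\varrho^4$ on $E\cap\partial V$. For small $\tau>0$, the strict supersolution $\max u+\tau(g-\varrho^4/2)$ is then at least $u$ on $\partial V$ and less than $u$ at $e$. This contradicts Lemma \ref{lem:comp} and proves the claim.

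The set $\{y\in\Om:E+y\subseteq\Om\}$ is open, is closed in $\Om$ by the claim, and contains $tN(0)$ for small $t>0$. Hence it equals $\Om$, so $\Om+e\subseteq\Om$ for all $e\in E$. As $\Om$ is bounded, $E=\{0\}$, that is, $u<0$ in $\overline\Om\setminus\{0\}$. Since $F=0$, the function $\mu u$ is a minimizer for its own boundary values for every $\mu\geq1$. It satisfies $\mu u\leq\varphi$ on $\partial\Om$ and, for large $\mu$, outside any given neighborhood of $0$. Lemma \ref{lem:comp} then gives $\mu u\leq\varphi$ in $\Om$, and we replace $u$ by $\mu u$.

\smallskip
\emph{Step 2: an inequality near $0$.}
Fix $\beta>0$. We claim that, for $z\in\Om$ close to $0$ and all $b\in(0,\beta]$, the vector $p=P(z)-b\nabla d(z)$ is non-zero and
\begin{equation}\label{eq:local}
-\tr\big[D^2\Phi(p)\,(I+bD^2d(z))\big]<H.
\end{equation}
By Taylor's formula, $\escpr{\nabla d(z),z}=d(z)+O(|z|^2)$. So by \eqref{eq:P} there is $b_0>0$ such that, for $b\leq b_0$ and $z\in\Om$ close to $0$, we have $\escpr{p,z}<0$ and $I+bD^2d\geq I/2$, and $|p|$ is so small that $\tr D^2\Phi(p)>2|H|$. This proves the claim for $b\leq b_0$. For $b\in[b_0,\beta]$ it follows by continuity and compactness, since at $z=0$ we have $p=-bN(0)$ and the left-hand side of \eqref{eq:local} equals
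\[
\Hm(0)-b^{-1}\tr D^2\Phi(-N(0))<H.
\]

\smallskip
\emph{Step 3: a steep barrier.}
Choose $\gamma\in(0,1)$ with $C^2(1-\gamma)\leq\gamma$. For $s>0$ and $t\geq0$ let
\[
\theta(t)=\frac{\beta s}{\gamma}\Big(\big(1+\tfrac ts\big)^\gamma-1\Big).
\]
Then $0<\theta'\leq\theta'(0)=\beta$, $\theta''<0$ and $C^2\theta\,|\theta''|\leq(\theta')^2$. Moreover $\theta\to0$ locally uniformly as $s\to0$.

Let $w=\psi-\theta(d)$, so that $w\geq u$ on $\partial\Om$. By Step 1, $|z|^2<\theta(d)$ on $U=\{u>w\}$. Hence for small $s$ Step 2 applies throughout $U$, with $b=\theta'(d)$ and $p=\nabla w+F$. Write $A=D^2\Phi(p)$. From $Ap=0$ we get $bA\nabla d=AP$, and by \eqref{eq:P} we have $\escpr{AP,P}\leq C^2\theta(d)\tr A$ in $U$. Therefore, in $U$,
\[
\divv\pi(\nabla w+F)=\tr\big[A(DP-bD^2d)\big]+\frac{|\theta''(d)|}{b^2}\escpr{AP,P}\leq-\tr\big[A(I+bD^2d)\big]<H.
\]
By Lemma \ref{lem:comp}, $u\leq w$ in $\Om$. It follows that $\limsup_{t\to0^+}u(tN(0))/t\leq|F(0)|-\beta$. Since $u(0)=0$ and $\beta$ is arbitrary, $u$ is not Lipschitz, a contradiction.
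\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{eq:old}. The conclusions of Theorem \ref{th:main} hold for all $F$ and $\varphi$ as in Subsection \ref{sub:data} if and only if $H<\Hm$ on $\partial\Om$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:old} gives $H>-\Hp$. Apply Theorem \ref{th:main} for one implication, and Proposition \ref{prop:non} with $F=0$ for the other.
\end{proof}

It remains to see that the hypotheses of \cite{GPPV} do not imply $H<\Hm$.

\begin{example}\label{ex}
For small $a>0$, the function $\Phi(p)=|p|+a\,p_1^3/|p|^2$ is the support function of a body $K_0\in C^\infty_+$ with $0\in\intt K_0$. On $e_1^\perp$ we have $D^2\Phi(\pm e_1)=(1\mp2a)I$. Let $\Om=\intt(-K_0)$. Then $\pi(N(y))=-y$ on $\partial\Om$, so $-D^2\Phi(N)D^2d$ is the identity on each tangent space and $\Hp=m-1$. At the point $y_0$ where $N=-e_1$, formula \eqref{eq:HK} gives
\[
\Hm(y_0)=(m-1)\,\frac{1-2a}{1+2a}.
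\]
Choose $H$ strictly between this number and $m-1$. Then \eqref{eq:old} holds. So does \eqref{eq:integral}, with $\delta=1/m$, because $-z\in K_0$ for $z\in\Om$ and hence
\[
m\int_\Om v\,dz=\int_\Om\escpr{\nabla v,-z}\,dz\leq\int_\Om\Phi(\nabla v)\,dz\qquad\text{for }v\in C^\infty_c(\Om).
\]
With $F(x,y)=(-y,x)$, all the hypotheses of \cite[Theorem 5.1]{GPPV} are satisfied. Since $H>0$, Proposition \ref{prop:non} nevertheless provides a polynomial boundary datum with no Lipschitz minimizer. The case $n=1$ shows that \cite[Theorem 5.2]{GPPV} needs the same correction.
\end{example}

\begin{thebibliography}{99}

\bibitem{BD} M.~Bergner and J.~Dittrich, \emph{On surfaces of prescribed weighted mean curvature}, arXiv:0711.2406 (2007).

\bibitem{Calabi} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

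\bibitem{CLL} L.~Chen, J.~Lan and H.~Liu, \emph{Anisotropic minimal surface equation with Dirichlet boundary condition}, arXiv:2607.17853 (2026).

\bibitem{CHY} J.-H.~Cheng, J.-F.~Hwang and P.~Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. \textbf{337} (2007), 253--293.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GPPV} G.~Giovannardi, A.~Pinamonti, J.~Pozuelo and S.~Verzellesi, \emph{The prescribed mean curvature equation for $t$-graphs in the sub-Finsler Heisenberg group $\hh^n$}, Adv. Math. \textbf{451} (2024), 109788; arXiv:2207.13414.

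\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{LN} Y.~Y.~Li and L.~Nirenberg, \emph{The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton--Jacobi equations}, Comm. Pure Appl. Math. \textbf{58} (2005), 85--146.

\bibitem{Pauls} S.~D.~Pauls, \emph{Minimal surfaces in the Heisenberg group}, Geom. Dedicata \textbf{104} (2004), 201--231.

\bibitem{PR} J.~Pozuelo and M.~Ritor\'e, \emph{Pansu--Wulff shapes in $\hh^1$}, arXiv:2007.04683 (2020).

\bibitem{PV} J.~Pozuelo and S.~Verzellesi, \emph{Existence and uniqueness of $t$-graphs of prescribed mean curvature in Heisenberg groups}, Trans. Amer. Math. Soc. (2026), doi:10.1090/tran/9545; arXiv:2405.06533.

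\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Serrin} J.~Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 413--496.

\end{thebibliography}

\end{document}
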